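\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{,\ldots ,}
\newcommand{\caselI}[1]{\medskip\noindent\textit{#1}}
\newcommand{\caselII}[1]{\smallskip\textit{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newtheorem{rem}{Remark}

\begin{document}
\title{Two consecutive triples of multiplicatively dependent integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

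\begin{abstract}
Vukusic and Ziegler proved a finiteness theorem for three consecutive multiplicatively dependent triples with one fixed entry. We show that two triples are enough, once the obvious families are set aside. Fix any integer $a>1$, and let $1<b<c$ be such that $(a,b,c)$ and $(a+1,b+1,c+1)$ are multiplicatively dependent. Then, with finitely many exceptions, either one of the pairs $(a,b)$, $(a,c)$, $(a+1,b+1)$, $(a+1,c+1)$ is already multiplicatively dependent, or $(b,c)=(w-2,w^2-2w)$, where $w$ is a rational power of $a$. In particular, the two triples have maximal rank for only finitely many $(b,c)$. We bound the number of exceptions effectively, but not their size. The result extends to arbitrary shifts and to dependence modulo $S$-units.
\end{abstract}

\maketitle

\section{Introduction}

Positive integers $a_1\bb a_n$ form a \textit{multiplicatively dependent} tuple if
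\[
	a_1^{k_1}\cdots a_n^{k_n}=1
\]
for some integers $k_1\bb k_n$ that are not all zero. If in addition no proper subtuple has this property, the tuple is called \textit{$n$-multiplicatively dependent}, or dependent of maximal rank.

Dubickas and Sha \cite{DS} showed that a large translation always destroys the multiplicative dependence of distinct numbers. Small translations were taken up by Vukusic and Ziegler. Their main result \cite[Theorem 5]{VZ} says that if $a,b,c>1$ are distinct, $a\notin\{2,8\}$, and all three of $(a,b,c)$, $(a+1,b+1,c+1)$, $(a+2,b+2,c+2)$ are multiplicatively dependent, then $b$ and $c$ are effectively bounded in terms of $a$. Bennett, Pink and Vukusic \cite{BPV} then settled the case $a=2$.

Much less is known about two consecutive triples. It is asked in \cite[Question 4]{VZ} whether $(a,b,c)$ and $(a+1,b+1,c+1)$ can both be $3$-multiplicatively dependent infinitely often. Shparlinski and Sleiman \cite{SS} recently proved that this happens at most $B^{1/2}(\log B)^{O(1)}$ times with $a,b,c\leq B$. To our knowledge, finiteness has not been proved for any fixed value of $a$.

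In this paper we remove the third triple from the theorem of Vukusic and Ziegler. For every fixed $a>1$ and $t\geq 1$ we determine, up to finitely many exceptions, all $b,c$ such that $(a,b,c)$ and $(a+t,b+t,c+t)$ are multiplicatively dependent. For $t=1$, only finitely many solutions have maximal rank in both triples. These results are stated in Section~\ref{sec:triples}, where we deduce them from a theorem on dependence modulo $S$-units.

With three triples one can eliminate all unknown bases from the relevant linear forms in logarithms, and this is how \cite{VZ} proceeds. With two triples one unknown base survives. In Section~\ref{sec:linforms} we prove a lower bound for linear forms which is still strong enough to bound the exponents of the unknown bases. In Section~\ref{sec:proof} we combine it with Ridout's theorem. Because of this last step our bounds concern the number of exceptions and, unlike those of \cite{VZ}, not their size. Section~\ref{sec:open} discusses what remains open when $a$ varies.

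Throughout, $S$ is a finite set of primes, and an \textit{$S$-unit} is a non-zero rational number composed of primes from $S$. The height of a reduced fraction is $h(P/Q)=\log\max\{|P|,|Q|\}$.

\section{Translated triples with one fixed entry}\label{sec:triples}

Let $a>1$ be fixed. There are two easy ways to make both $(a,b,c)$ and $(a+1,b+1,c+1)$ multiplicatively dependent. The first is to let one relation involve only one of the unknowns. The other unknown is then free to satisfy the other relation, as in $b=a^x$, $c+1=(a+1)^y(b+1)^z$. The second is to take $w=a^x$ and
\[
	(a,b,c)=\bigl(a,\ w-2,\ w(w-2)\bigr),\qquad (a+1,b+1,c+1)=\bigl(a+1,\ w-1,\ (w-1)^2\bigr).
\]
For $a=2$ this family appears in \cite{BPV}, and the pairs $(b,c)$ go back to M\k{a}kowski \cite{Mak}. Our main theorem says that there is no third way.

\begin{thm}\label{thm:main}
Let $a>1$ and $t\geq 1$ be fixed integers. Suppose that $1<b<c$ are integers such that $(a,b,c)$ and $(a+t,b+t,c+t)$ are both multiplicatively dependent. Then, with finitely many exceptions, one of the following holds:
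\begin{enumerate}[label=(\alph*)]
	\item one of the pairs $(a,b)$, $(a,c)$, $(a+t,b+t)$, $(a+t,c+t)$ is multiplicatively dependent; \label{case:a}
	\item $(b,c)=\bigl(t(w-2),\,tw(w-2)\bigr)$ with an integer $w\geq 3$, and the pairs $(a,w)$ and $(a+t,t)$ are multiplicatively dependent. \label{case:b}
\end{enumerate}
The number of exceptions is bounded by an effectively computable constant depending only on $a$ and $t$.
\end{thm}

For $t=1$ the condition on $(a+t,t)$ always holds. Exceptions do occur, for instance $(9,49,63)$ from \cite{VZ}, or $(7,23,161)$. We will obtain Theorem~\ref{thm:main} from a statement in which $a$ no longer appears.

\begin{defi}
For positive integers $b,c$ we write $b\sim c$ if $b^kc^l$ is an $S$-unit for some non-zero integers $k$ and $l$.
\end{defi}

Equivalently, $b=uq^\beta$ and $c=u'q^\gamma$ with positive integers $u,u',q,\beta,\gamma$, where $u,u'$ are $S$-units and $q$ has no prime factor in $S$. In particular, $b$ and $c$ have the same prime factors outside $S$.

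\begin{thm}\label{thm:S}
Let $S$ be a finite set of primes and let $s,t$ be non-zero integers. Suppose that $b\leq c$ are positive integers such that $b+s$ and $c+t$ are positive and
\[
	b\sim c,\qquad b+s\sim c+t.
\]
Then, with finitely many exceptions,
\begin{equation}\label{eq:families}
	\frac ct=\frac bs,\qquad\text{or}\qquad
	\frac ct=\frac bs\left(\frac bs+2\right),\qquad\text{or}\qquad
	\frac ct=-\left(\frac bs\right)^2 .
\end{equation}
The number of exceptions is bounded by an effectively computable constant depending only on $S$, $s$ and $t$.
\end{thm}

The special case in which $b$ and $c$ are themselves $S$-units is close to recent work of Bilu and Luca \cite{BL} on sums of elements of finitely generated groups.

\begin{rem}\label{rem:units}
Assume that $S$ contains the primes dividing $2st$. In the second case of \eqref{eq:families}, a prime outside $S$ dividing $b+2s$ would divide $c$, hence $b$, hence $2s$. So $b+2s$ is an $S$-unit. In the third case we see in the same way that $b-s$ is an $S$-unit. We also recall that two $S$-units with a given non-zero difference are effectively bounded \cite{Gy}.
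\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ consist of the primes dividing $2ta(a+t)$, and assume that \ref{case:a} fails. Then in both multiplicative relations the second and third exponents are non-zero, so $b\sim c$ and $b+t\sim c+t$. We apply Theorem~\ref{thm:S} with $s=t$. Since $0<b<c$, only the second case of \eqref{eq:families} is possible. Putting $w=b/t+2$, we get
\[
	b=t(w-2),\qquad c=wb,\qquad c+t=(b+t)^2/t.
\]
By Remark~\ref{rem:units}, $tw=b+2t$ is an $S$-unit. After discarding effectively bounded values of $b$, neither $b$ nor $b+t$ is an $S$-unit.

The first relation reads $a^ib^jc^k=a^iw^kb^{j+k}=1$ with $k\neq0$. Hence $j+k=0$ and $(a,w)$ is multiplicatively dependent. As $w>2$ is rational and a rational power of $a$, it is an integer. The second relation has the form $(a+t)^it^{-k}(b+t)^{j+2k}=1$ with $k\neq 0$, and it gives $(a+t)^i=t^k$. Thus \ref{case:b} holds.
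\end{proof}

For tuples of maximal rank we get finiteness, and further fixed entries do no harm.

\begin{cor}\label{cor:rank}
Let $n\geq 3$ and let $a_1\bb a_{n-2}$ be fixed integers larger than $1$. Then only finitely many pairs of integers $b,c>1$ make both $(a_1\bb a_{n-2},b,c)$ and $(a_1+1\bb a_{n-2}+1,b+1,c+1)$ $n$-multiplicatively dependent.
\end{cor}
\begin{proof}
We may assume $b<c$. If $S$ consists of the primes dividing $\prod a_i(a_i+1)$, then $b\sim c$ and $b+1\sim c+1$. By Theorem~\ref{thm:S}, all but finitely many solutions satisfy $c+1=(b+1)^2$. But then the second tuple does not have maximal rank.
\end{proof}

The number of tuples in Corollary~\ref{cor:rank} cannot be lowered further, since $(a,b,ab)$ is $3$-multiplicatively dependent for every $b>1$ coprime to $a$.

\begin{rem}
The finiteness assertion of \cite[Theorem 5]{VZ} can be read off from Theorem~\ref{thm:S}. Let $a\notin\{2,8\}$, let $S$ consist of the primes dividing $a(a+1)(a+2)$, and suppose that three consecutive triples are dependent, with $b<c$ and $c$ large. Then $b$ is large too \cite[Lemma 1]{VZ}. So there is at most one $S$-unit among $b-2\bb b+4$, and at most one among $c,c+1,c+2$. For each $l\in\{0,1,2\}$, either $b+l\sim c+l$, or one of $b+l$, $c+l$ is a rational power of $a+l$. The first alternative therefore occurs at least once.

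Suppose it occurs only for $l=k$. Then $b+i$ and $c+j$ are rational powers of $a+i$ and $a+j$, where $\{i,j,k\}=\{0,1,2\}$. Apply Theorem~\ref{thm:S} to $b+k$, $c+k$ with $s=i-k$, $t=j-k$. By Remark~\ref{rem:units} only the first case of \eqref{eq:families} is possible. It gives $c+j=2(b+i)$ and $|i-j|=1$, which is absurd because $b+i$ and $c+j$ are then coprime.

So it occurs for two indices $l<l+t$. Then $c+l+t=(b+l+t)^2/t$, and $b+l+2t$ is an $S$-unit. This equation cannot hold for both $(l,t)=(0,1)$ and $(1,1)$, so the remaining index $l'$ falls under the second alternative. Now $c+l'$ is a quadratic polynomial in $b$ with distinct roots, so it is not an $S$-unit for large $b$ (see \cite{ST}). Hence $b+l'$ is one, and $l'=l+2t=2$. Thus $b+2$ is a rational power of $a+2$ and, by Theorem~\ref{thm:main}, of $a$. This forces $a=2$.
\end{rem}

\section{A lower bound for linear forms in logarithms}\label{sec:linforms}

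We will meet linear forms in the logarithms of some fixed primes, of an unknown integer $q\leq b$, and of $1+s/b$. Matveev's bound \cite{Mat} contains the product $\log q\log b$, which is too large for our purpose. The next lemma removes one of the two factors by using that $1+s/b$ is very close to $1$.

\begin{lem}\label{lem:linform}
For each $n\geq 0$ there is an effectively computable $\kappa(n)\geq 1$ with the following property. Let $\alpha_0\bb\alpha_n$ be positive rational numbers and $k_0\bb k_n$ integers, with $k_0\neq 0$ and
\[
	\Lambda=k_0\log\alpha_0+\dots+k_n\log\alpha_n\neq 0 .
\]
Let $H\geq 1$ and $Y\geq 2$ be integers. Suppose that $h(\alpha_0)\leq YH$ and $|k_0|\leq e^Y$, and that each index $i\geq 1$ is assigned one of the two types
\begin{enumerate}[label=(\Roman*)]
	\item $h(\alpha_i)\leq Y$ and $|k_i|\leq e^YH$;
	\item $h(\alpha_i)\leq YH$, $|k_i|\leq e^Y$ and $|\log\alpha_i|\leq Ye^{-H}$.
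\end{enumerate}
Then $\log|\Lambda|\geq -Y^{\kappa(n)}H$.
\end{lem}

If only type (I) occurs, this is an estimate of the kind proved by Baker \cite{Ba}. The gain for numbers close to $1$ goes back to Shorey \cite{Sh}. We need both effects at once and have not found this in the literature, so we give a proof. It follows the method of Waldschmidt \cite{Wa}, with Laurent's interpolation determinants and Fel'dman's binomial polynomials. The elimination in Case~2 is modelled on the zero lemma of \cite{LMN}. We use the following special case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}, for a product of $n$ additive groups and without multiplicities.

\begin{knownthm}[Philippon]\label{thm:philippon}
Let $\Sigma\subset\C^n$ be a finite set containing $0$, and let $D_1\bb D_n$ be positive integers. Suppose that a non-zero polynomial of degree at most $D_j$ in the $j$-th variable vanishes at all sums of $n$ elements of $\Sigma$. Then there is a linear subspace $W\neq\C^n$ such that
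\[
	\#\bigl((\Sigma+W)/W\bigr)\leq n!\prod_{j\in J}D_j
\]
for every set $J$ of indices whose unit vectors give a basis of $\C^n/W$.
\end{knownthm}

\begin{proof}[Proof of Lemma \ref{lem:linform}]
We use induction on $n$. For $n=0$ we have $|\Lambda|\geq|\log\alpha_0|\geq e^{-h(\alpha_0)}$, so $\kappa(0)=1$ works.

Let $n\geq1$. Implied constants in this proof are effective and depend only on $n$. Replacing $Y$ by a fixed power of itself, we may assume that $Y$ is large in terms of $n$. If $H<Y^2$, we may replace $(Y,H)$ by $(Y^3,1)$ and give every index type (I). So we may also assume that $H\geq Y^2$ whenever type (II) occurs.

Put $w_i=H$ if $i$ has type (I), and $w_i=1$ if $i$ has type (II) or $i=0$. Then $w_ih(\alpha_i)\leq YH$ and $|k_i|\leq e^Yw_i$ for all $i$. We set
\[
	K=Y^{2n+1},\qquad L=K^{2n+1},\qquad T=KL,\qquad U=YTH.
\]
Since $YU$ is $H$ times a fixed power of $Y$, we may assume that $|\Lambda|\leq e^{-YU}$.

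Let $\cB(m)$ be the set of $\lambda=(\lambda_0\bb\lambda_n)\in\Z^{n+1}$ with $0\leq\lambda_i\leq mLw_i$ for all $i$, and let $\ee_0\bb\ee_n$ be the unit vectors of $\Z^{n+1}$. Write $\alpha^\lambda=\prod\alpha_i^{\lambda_i}$, and define the linear map $z=(z_1\bb z_n)$ by
\[
	z_j(\lambda)=k_0\lambda_j-k_j\lambda_0 .
\]
We consider the matrix with entries
\begin{equation}\label{eq:entries}
	\binom{z_1(\lambda)}{\tau_1}\cdots\binom{z_n(\lambda)}{\tau_n}\,\alpha^{\nu\lambda}.
\end{equation}
Its rows are indexed by $\lambda\in\cB(n+1)$, and its columns by the integers $0\leq\tau_j<Tw_j$ and $0\leq\nu<K$. There are $N=KT^nw_1\cdots w_n$ columns. We have $|z_j(\lambda)|\leq 2(n+1)Le^Yw_j\leq Te^Yw_j$, and
\begin{equation}\label{eq:sizes}
	\left|\binom{z_j(\lambda)}{\tau_j}\right|
	\leq (e^Y+1)^{\tau_j}\frac{(Tw_j)^{\tau_j}}{\tau_j!}\leq e^{2U},
	\qquad h(\alpha^{\nu\lambda})\leq (n+1)^2U .
\end{equation}

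\caselI{Case 1:} The matrix has rank $N$. Let $D$ be a non-zero $N\times N$ minor. The binomial coefficients are integers, so by \eqref{eq:sizes} each row has a common denominator of size at most $e^{(n+1)^2U}$. Hence
\begin{equation}\label{eq:liouville}
	\log|D|\geq-(n+1)^2NU .
\end{equation}
To bound $D$ from above, we write $\log\alpha^{\nu\lambda}=y_1+y_2+y_3$ with
\[
	y_1=\frac{\nu}{k_0}\sum_{j\text{ of type (I)}}z_j(\lambda)\log\alpha_j,\qquad
	y_2=\frac{\nu}{k_0}\sum_{j\text{ of type (II)}}z_j(\lambda)\log\alpha_j,\qquad
	y_3=\frac{\nu\lambda_0}{k_0}\Lambda .
\]
Here $|y_3|\leq (n+1)Te^{-YU}\leq e^{-YU/2}$. Either $y_2=0$, or $H\geq Y^2$ and $|y_2|\leq nKTYe^{Y-H}\leq e^{-H/2}$. By \eqref{eq:sizes} it follows that $|y_1|\leq(n+1)^2U+2$.

Put $R=Y^2T$, so that $RH=YU$. In \eqref{eq:entries} we replace $e^{y_1}$ by the first $RH$ terms of its Taylor series, $e^{y_2}$ by the first $R$ terms, and $e^{y_3}$ by $1$. The remainder of $e^y$ after $m$ terms is at most $e^{|y|}|y|^m/m!$, and $m!\geq(m/e)^m$. So each of the three errors is at most $e^{O(U)-YU/2}$. Thus $D=\det(A+E)$, where the modified matrix $A$ has entries of size at most $e^{O(U)}$, and $E$ has entries of size at most $e^{O(U)-YU/2}$.

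Each column of $A$ lists the values at the points $z(\lambda)$ of one polynomial, whose degree in $z_j$ is less than $(T+R)w_j$. Therefore
\[
	\operatorname{rank}A\leq (T+R)^nw_1\cdots w_n=\frac{(1+Y^2)^n}{K}\,N\leq\frac N2 .
\]
We expand $\det(A+E)$ by linearity in the columns. Of the $2^N$ resulting determinants, only those with at least $N/2$ columns from $E$ can be non-zero. As $\log N=O(U)$, we obtain
\[
	\log|D|\leq O(NU)-NYU/4 .
\]
For large $Y$ this contradicts \eqref{eq:liouville}, so Case 1 does not occur.

\caselI{Case 2:} The columns are linearly dependent. Then there are integers $0\leq\nu_1<\dots<\nu_m<K$, with $m\geq1$, and non-zero polynomials $P_1\bb P_m$ of degree less than $Tw_j$ in $z_j$, such that
\[
	\sum_{l=1}^m P_l(z(\lambda))\,\alpha^{\nu_l\lambda}=0\qquad\text{for all }\lambda\in\cB(n+1).
\]
Since $\Lambda\neq0$, there is an index $\iota$ with $\alpha_\iota\neq1$. For $\lambda\in\cB(n)$ the last equation holds at $\lambda+\mu\ee_\iota$ for $0\leq\mu<m$, because $m\leq L$. So the polynomial
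\[
	P(Z)=\det\Bigl(P_l\bigl(Z+\mu z(\ee_\iota)\bigr)\,\alpha_\iota^{\mu\nu_l}\Bigr)_{0\leq\mu<m,\ 1\leq l\leq m}
\]
vanishes on $z(\cB(n))$. Its leading homogeneous part is the product of those of the $P_l$ and of a non-zero Vandermonde determinant, so $P\neq0$. Its degree in the $j$-th variable is at most $KTw_j=K^2Lw_j$.

Let $W$ be given by Theorem~\ref{thm:philippon} for $\Sigma=z(\cB(1))$, and put $\pi(\lambda)=z(\lambda)+W$. The vectors $z(\ee_1)\bb z(\ee_n)$ are $k_0$ times the unit vectors of $\C^n$. Choose $J\subset\{1\bb n\}$ such that the $\pi(\ee_l)$, $l\in J$, form a basis of $\C^n/W$, and choose $j\in J$. If $\pi(\ee_i)\neq0$ for some $i$ of type (II), we make these choices so that $j$ has type (II). Since $n!K^{2n}\leq L$, we have
\begin{equation}\label{eq:few}
	\#\pi(\cB(1))\leq L\prod_{l\in J}(Lw_l).
\end{equation}

For $0\leq i\leq n$ let $g_i$ be the coefficient of $\pi(\ee_j)$ when $\pi(\ee_i)$ is written in this basis. We claim that $g_i$ is rational with denominator at most $L$, and that $|g_i|\leq Lw_j/w_i$. This is clear for $i\in J$. For $i\notin J$ and $\sigma\in\{1,w_i\}$, consider the points
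\[
	\mu\sigma\ee_i+\sum_{l\in J}\lambda_l\ee_l\in\cB(1),\qquad 0\leq\mu\leq L,\quad 0\leq\lambda_l\leq Lw_l .
\]
By \eqref{eq:few} two of them have the same image under $\pi$, and their values of $\mu$ must differ. Subtracting, we find $1\leq\mu\leq L$ such that $\mu\sigma g_i$ is an integer of absolute value at most $Lw_j$. The choices $\sigma=1$ and $\sigma=w_i$ give the two parts of the claim.

Let $d\leq L^n$ be a common denominator of the $g_i$, and recall that $g_j=1$. Since $z(k_0\bb k_n)=0$, we have $\sum_i g_ik_i=0$. Therefore
\[
	d\Lambda=\sum_{i\neq j}k_i\log\alpha_i',\qquad\text{where }\alpha_i'=\alpha_i^{d}\alpha_j^{-dg_i}.
\]
Put $Y'=2L^{n+1}Y$. By the claim, $w_ih(\alpha_i')\leq dw_ih(\alpha_i)+dLw_jh(\alpha_j)\leq Y'H$. If $i$ has type (II), then either $g_i=0$, or $j$ has type (II) and $|g_i|\leq L$. In both cases $|\log\alpha_i'|\leq Y'e^{-H}$. As $j\neq0$, the induction hypothesis applies to $d\Lambda$ with the same types and with $Y'$ in place of $Y$. It yields
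\[
	\log|\Lambda|\geq-(Y')^{\kappa(n-1)}H-n\log L .
\]
Since $L$ is a fixed power of $Y$, the lemma follows.
\end{proof}

\begin{rem}\label{rem:H1}
Taking $H=1$ gives a weak form of the classical bound: if $\Lambda\neq0$, all heights are at most $Y$, and all coefficients are at most $e^Y$ in absolute value, then $\log|\Lambda|\geq-Y^{\kappa(n)}$.
\end{rem}

\section{Proof of Theorem \ref{thm:S}}\label{sec:proof}

The two relations in Theorem~\ref{thm:S} give two pairs of exponents. We first dispose of the case in which these pairs are proportional. Otherwise we bound the exponents by Lemma~\ref{lem:linform}, and then treat each choice of exponents separately. We begin with the tools for this last step.

\subsection{Auxiliary results}

We need Ridout's theorem \cite{Ri} with a bound for the number of solutions. Such a bound follows from \cite[Corollary 5.2]{BE}, by the usual splitting of the inequality into boundedly many systems.

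\begin{knownthm}[Ridout, quantitative form]\label{thm:ridout}
Let $\theta>0$ be a real algebraic number and let $\eps>0$. The number of pairs of coprime positive integers $P,Q$ with
\[
	0<\left|\theta-\frac PQ\right|\prod_{p\in S}|PQ|_p<\max\{P,Q\}^{-2-\eps}
\]
is finite, and effectively bounded in terms of $\theta$, $S$ and $\eps$.
\end{knownthm}

We also need a uniform bound for points on curves, see \cite{Ev} or \cite{Re}. By a \textit{coset} we mean a set $\{(\zeta_1Z^i,\zeta_2Z^j): Z\in\C^*\}$ with $\zeta_1,\zeta_2\in\C^*$ and $(i,j)\in\Z^2\setminus\{(0,0)\}$.

\begin{knownthm}[Evertse, R\'emond]\label{thm:curves}
Let $f\in\Q[X_1,X_2]$ have degree at most $D$, and suppose that its zero set contains no coset. Let $\Gamma$ be a subgroup of $\Q^*$ with at most $g$ generators. Then the number of zeros of $f$ in $\Gamma^2$ is finite, and effectively bounded in terms of $D$ and $g$ only.
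\end{knownthm}

The next lemma is Mahler's argument \cite{Mah} for the fractional parts of $(3/2)^n$, in the form that we will use.

\begin{lem}\label{lem:mahler}
Let $d$ be a positive integer, $A\geq1$ and $\delta>0$. Let $m$ run through the positive integers and $\omega$ through the positive reals such that $\omega^d$ is an $S$-unit and
\[
	h(\omega^d)\leq A\log m,\qquad 0<|m-\omega|\leq Am^{-\delta}.
\]
Then the number of values of $\omega/m$ is finite, and effectively bounded in terms of $S,d,A,\delta$.
\end{lem}
\begin{proof}
Bounded $m$ give boundedly many $\omega$, so let $m$ be large. Write $\omega=\theta w$, where $w$ is an $S$-unit and $\theta$ is one of the numbers $\prod_{p\in S}p^{e_p/d}$ with $0\leq e_p<d$. Let $m/w=P/Q$ in lowest terms. Then $\max\{P,Q\}\ll m^{A+1}$ and
\[
	0<|\theta-P/Q|=\theta\,|m-\omega|/\omega\ll m^{-1-\delta}.
\]
In particular $PQ\gg\max\{P,Q\}^2$. The number $PQ\prod_{p\in S}|PQ|_p$ is the part of $m$ coprime to $S$, so it is at most $m$. Hence
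\[
	\left|\theta-\frac PQ\right|\prod_{p\in S}|PQ|_p\ll m^{-\delta}\max\{P,Q\}^{-2}.
\]
Now Theorem~\ref{thm:ridout} applies with $\eps=\delta/(2A+2)$, and $\omega/m=\theta Q/P$.
\end{proof}

\subsection{Notation and first estimates}

Enlarging $S$ preserves the relation $\sim$, so we assume that $S$ contains the primes dividing $st$. From now on, all implied constants are effective and depend only on $S,s,t$, and the words ``large'' and ``bounded'' refer to such constants. We put $\kappa=\max\{\kappa(n): n\leq\#S+1\}$.

Let $b,c$ be as in Theorem~\ref{thm:S}. We may assume that $c$ is large and that $c/t\neq b/s$. We write
\begin{align*}
	b&=uq^\beta, & c&=u'q^\gamma,\\
	b+s&=vr^{\beta'}, & c+t&=v'r^{\gamma'},
\end{align*}
where $u,u',v,v'$ are positive integral $S$-units, $q,r$ are positive integers with no prime factor in $S$, and the exponents are positive. If $q=r=1$, we take all exponents equal to $1$. If exactly one of $q,r$ equals $1$, we choose its exponents so that $(\beta,\gamma)=(\beta',\gamma')$. Then all four exponents are $O(\log c)$, and the number
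\[
	\Delta=\beta\gamma'-\beta'\gamma
\]
can be non-zero only if $q,r\geq 2$. We set
\begin{align*}
	x&=\log(1+s/b)=\log(v/u)+\beta'\log r-\beta\log q,\\
	y&=\log(1+t/c)=\log(v'/u')+\gamma'\log r-\gamma\log q,
\end{align*}
so that $0<|x|\ll1/b$ and $0<|y|\ll 1/c$. Eliminating $\log r$ or $\log q$, as in \cite{VZ}, we get
\begin{align}
	\gamma'x-\beta'y&=\log\xi-\Delta\log q, & \xi&=(v/u)^{\gamma'}(u'/v')^{\beta'},\label{eq:q}\\
	\gamma x-\beta y&=\log\eta-\Delta\log r, & \eta&=(v/u)^{\gamma}(u'/v')^{\beta}.\label{eq:r}
\end{align}
The logarithm of an $S$-unit will always be read as a linear form in the $\log p$ with $p\in S$.

Remark~\ref{rem:H1}, applied to $y$, gives $\log c\ll(\log qr+\log\log c)^\kappa$. Since $c$ is large and $qr\ll b^2$, we conclude that
\begin{equation}\label{eq:blarge}
	qr>1\qquad\text{and}\qquad\log b\gg(\log c)^{1/\kappa}.
\end{equation}
In particular, $b$ is large as well.

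\begin{lem}\label{lem:nonzero}
The numbers $x$ and $y$ are linearly independent over $\Q$. In particular, the linear forms \eqref{eq:q} and \eqref{eq:r} are non-zero.
\end{lem}
\begin{proof}
Otherwise $1+s/b=(P/Q)^i$ and $1+t/c=(P/Q)^j$ with coprime positive integers $P>Q$ and non-zero integers $i,j$. Then $\{b,b+s\}=\{gP^{|i|},gQ^{|i|}\}$ for some positive integer $g$, and $|s|\geq gP^{|i|-1}$. If $|i|\geq2$, this gives $b\leq s^2$. Likewise $|j|\geq2$ gives $c\leq t^2$. As $b$ and $c$ are large, $|i|=|j|=1$.

The case $i=j$ means $c/t=b/s$, which was excluded. If $i=-j$, then $(b+s)(c+t)=bc$, that is, $sc=-t(b+s)$. So $q$ and $r$ have the same prime factors. But they are coprime, because a common prime factor would divide $s$. Hence $q=r=1$, contrary to \eqref{eq:blarge}.
\end{proof}

\subsection{The exponents are proportional}

Suppose that $\Delta=0$. By \eqref{eq:q} and Lemma~\ref{lem:nonzero} we have $0<|\log\xi|\ll(\log c)/b$. The exponents of the primes in $\xi$ are $O((\log c)^2)$, so Remark~\ref{rem:H1} yields $\log b\ll(\log\log c)^\kappa$. For large $c$ this contradicts \eqref{eq:blarge}.

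\subsection{The exponents are not proportional}

From now on $\Delta\neq0$, so $q,r\geq2$. We show that
\[
	M=\frac{2\log c}{\log\min\{q,r\}}\geq 2
\]
is bounded. We give the argument for $q\leq r$. For $r<q$ it is the same, with \eqref{eq:r} in place of \eqref{eq:q}.

The numbers $b,c,b+s,c+t$ are at most $c^2$, so $\beta,\gamma,\beta',\gamma'\leq M$ and $|\Delta|\leq M^2$. The exponents of the primes in $\xi$ are $O(M\log c)=O(M^2\log q)$. We apply Lemma~\ref{lem:linform} twice. Both times $\alpha_0=q$, the primes of $S$ have type (I), and $Y=\lceil C\log M\rceil$ with a large constant $C$.

First we take $H=\lceil\log q\rceil$ and
\[
	\Lambda_1=\log\xi-\Delta\log q=\gamma'x-\beta'y .
\]
Since $0<|\Lambda_1|\ll M/b$, we obtain
\begin{equation}\label{eq:bq}
	\log b\ll(\log M)^\kappa\log q .
\end{equation}
Next we take $H=\lceil\log b\rceil\geq\log q$ and
\[
	\Lambda_2=\Delta\log q-\log\xi+\gamma'\log(1+s/b)=\beta'y .
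\]
The number $1+s/b$ has type (II), because its height is $O(H)$, its logarithm is $O(e^{-H})$, and $\gamma'\leq M$. Since $0<|\Lambda_2|\ll M/c$, we obtain
\begin{equation}\label{eq:cb}
	\log c\ll(\log M)^\kappa\log b .
\end{equation}
From \eqref{eq:bq} and \eqref{eq:cb} we get $M\ll(\log M)^{2\kappa}$, so $M\ll1$. Consequently
\begin{equation}\label{eq:bounded}
	\beta,\gamma,\beta',\gamma'\ll1
	\qquad\text{and}\qquad
	h(\xi),\,h(\eta)\ll\log c\ll\log\min\{q,r\}.
\end{equation}

\subsection{The exponents are fixed}

By \eqref{eq:bounded} we may fix $\beta,\gamma,\beta',\gamma'$, with $\Delta\neq0$.

\caselI{Case 1:} $b>\min\{q,r\}^{4/3}$. Suppose first that $b>q^{4/3}$, and put $\omega=\xi^{1/\Delta}$. By \eqref{eq:q} and Lemma~\ref{lem:nonzero} we have $0<|\log(\omega/q)|\ll1/b$, so
\[
	0<|q-\omega|\ll q/b<q^{-1/3}.
\]
By \eqref{eq:bounded} and Lemma~\ref{lem:mahler}, the rational number $\rho=\xi q^{-\Delta}\neq1$ takes boundedly many values. We fix one of them. It determines $q$, since $q$ has no prime factor in $S$.

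Let $\Gamma$ be generated by $-1$, $q$ and the primes in $S$. By \eqref{eq:q}, the point $(s/b,t/c)\in\Gamma^2$ lies on the curve
\[
	(1+X_1)^{\gamma'}=\rho\,(1+X_2)^{\beta'} .
\]
Suppose that this curve contains a coset $(\zeta_1Z^i,\zeta_2Z^j)$. If one coordinate were constant, so would be the other. Hence $ij\neq0$, and we may assume $i>0$. As $Z\to0$, the left side tends to $1$, while the right side tends to $\rho$ or to infinity. This is impossible, so Theorem~\ref{thm:curves} bounds the number of pairs $(b,c)$.

If $b>r^{4/3}$, we argue in the same way with \eqref{eq:r}. Now $\rho=\eta r^{-\Delta}\neq1$, the generator $q$ is replaced by $r$, and the point $\bigl(-s/(b+s),-t/(c+t)\bigr)$ lies on the curve $(1+X_1)^\gamma=\rho^{-1}(1+X_2)^\beta$.

\caselI{Case 2:} $b\leq\min\{q,r\}^{4/3}$. Then $q^2,r^2\geq b^{3/2}>b+|s|$, so $\beta=\beta'=1$. Hence $\Delta=\gamma'-\gamma\neq0$, one of $\gamma,\gamma'$ is at least $2$, and $c\gg b^{3/2}$.

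We now expand one term further, in the spirit of Corvaja and Zannier \cite{CZ}. Put $\sigma=s\gamma'/\Delta$ and note that $\sigma\notin\{0,s\}$. From \eqref{eq:q} and $b=uq$ we get
\[
	u\,\xi^{1/\Delta}=b\exp\left(\frac{\gamma'x-y}{\Delta}\right)
	=b+\sigma+O\left(\frac1b+\frac bc\right)=b+\sigma+O(b^{-1/2}).
\]
So the positive integer $m=|\Delta|(b+\sigma)$ and the number $\omega=|\Delta|\,u\,\xi^{1/\Delta}$ satisfy $|m-\omega|\ll m^{-1/2}$. We consider the rational number
\begin{equation}\label{eq:rho}
	\rho=\left(\frac\omega m\right)^{\Delta}
	=\left(1+\frac sb\right)^{\gamma'}\left(1+\frac tc\right)^{-1}\left(1+\frac\sigma b\right)^{-\Delta}.
\end{equation}

\caselII{Case 2.1:} $\rho\neq1$. Let $S'$ consist of $S$ and the primes dividing $\Delta$. Then $\omega^{|\Delta|}$ is an $S'$-unit, and its height is $O(\log m)$ by \eqref{eq:bounded}. By Lemma~\ref{lem:mahler}, applied with $S'$, the number $\rho$ takes boundedly many values. We fix one of them. It determines the part $m^*$ of $m$ coprime to $S'$.

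Let $\Gamma$ be generated by $-1$, $m^*$ and the primes in $S'$. It contains $X_1=b+\sigma$ and $X_2=tb^\gamma/c=tu^\gamma/u'$, and these two numbers determine $b$ and $c$. Since $\gamma'-\Delta=\gamma$, equation \eqref{eq:rho} becomes
\[
	X_2=\rho^{-1}(X_1+s-\sigma)^{\gamma'}X_1^{-\Delta}-(X_1-\sigma)^\gamma .
\]
The Laurent polynomial on the right has the highest term $(\rho^{-1}-1)X_1^\gamma$. Because $\sigma\notin\{0,s\}$, its lowest term has degree $\min\{0,-\Delta\}<\gamma$. So it is not a monomial, and its graph contains no coset. Again Theorem~\ref{thm:curves} bounds the number of pairs $(b,c)$.

\caselII{Case 2.2:} $\rho=1$. Taking logarithms in \eqref{eq:rho}, we find
\[
	y=\gamma'\log\left(1+\frac sb\right)-\Delta\log\left(1+\frac\sigma b\right)
	=\frac{s^2\gamma\gamma'}{2\Delta b^2}+O(b^{-3}).
\]
Thus $c\ll b^2\leq\min\{q,r\}^{8/3}$. As $q$ and $r$ are large, this forces $\gamma,\gamma'\leq2$. If $(\gamma,\gamma')=(1,2)$, then $\Delta=1$ and $\sigma=2s$. If $(\gamma,\gamma')=(2,1)$, then $\Delta=-1$ and $\sigma=-s$. Equation \eqref{eq:rho} now reads
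\[
	1+\frac tc=\frac{(b+s)^2}{b(b+2s)}
	\qquad\text{or}\qquad
	1+\frac tc=1-\frac{s^2}{b^2},
\]
respectively. These are the second and third cases of \eqref{eq:families}. All other cases contributed a bounded number of pairs, so Theorem~\ref{thm:S} is proved. \qed

\section{Further open problems}\label{sec:open}

It is natural to hope that, for fixed $t$, the exceptions in Theorem~\ref{thm:main} remain finite in number when $a$ varies as well. In this generality that is false. For $t=2$ and every $x\geq2$, the triples
\[
	(2^x-1,\ 2^{x+1}-2,\ 2^{x+1})
	\qquad\text{and}\qquad
	(2^x+1,\ 2^{x+1},\ 2^{x+1}+2)
\]
each consist of an odd number larger than $1$, its double, and a power of $2$. So both are $3$-multiplicatively dependent and \ref{case:a} fails. Condition \ref{case:b} fails because $a+2$ is odd.

For $t=1$ we have found no such family, and we have not been able to prove finiteness either. Thus \cite[Question 4]{VZ} stays open. By Corollary~\ref{cor:rank} it is now equivalent to the following question about the smallest entry alone.

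\begin{question}
Is there an absolute bound for $\min\{a,b,c\}$ when $(a,b,c)$ and $(a+1,b+1,c+1)$ are both $3$-multiplicatively dependent?
\end{question}

Our proof is effective up to and including \eqref{eq:bounded}. To bound the size of the exceptions, one would have to avoid Ridout's theorem in Cases 1 and 2.1. A simple instance is $c=ub^2$, $c+1=v(b+1)$.

\begin{problem}
Give an effective bound, in terms of $S$, for the positive integers $b$ such that $ub^2+1=v(b+1)$ for some positive integral $S$-units $u,v$.
\end{problem}

Finally, Corollary~\ref{cor:rank} concerns two unknown entries and two tuples, which suggests matching these numbers in general.

\begin{question}
Let $3\leq k<n$ and fix $n-k$ entries of an $n$-tuple of integers larger than $1$. Are there only finitely many choices of the other $k$ entries such that the translates by $0,1\bb k-1$ are all $n$-multiplicatively dependent?
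\end{question}

\end{document}
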